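\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=magenta, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par\noindent{\bf Proof:\ }\ignorespaces}{\unskip\ \rule{5pt}{5pt}\par\bigskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}\,}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf
Vertical twists and K\"ahler metrics\\[2mm]
on degenerate twistor deformations
}
\end{center}
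\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small \hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract.}
Let $\pi\colon M\to B$ be a Lagrangian fibration on a compact K\"ahler
manifold with a holomorphic symplectic form $\Omega$. Adding to $\Omega$
the pullback of a closed $(1,1)$-form produces a new complex structure,
known as a degenerate twistor deformation. Soldatenkov and Verbitsky
proved that it is always K\"ahler. We give a short direct proof which
uses no hyperk\"ahler geometry. First, we stretch the metric along the
base, so that the new complex structure becomes uniformly close to the
old one, and obtain a closed $(1,1)$-form by solving one linear elliptic
equation. Then we make this form positive by gluing potentials on the
fibers. The argument applies to any change of the complex structure
which leaves the base and the fibers of a holomorphic map intact.
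\end{minipage}
}

\tableofcontents


\section{Introduction}


\subsection{K\"ahler metrics on degenerate twistor deformations}

Let $(M,I)$ be a compact connected complex manifold with a holomorphic
symplectic form $\Omega$, and $\pi\colon M\to B$ a {\bf Lagrangian
fibration}, that is, a holomorphic map onto a complex variety whose
fibers are Lagrangian subvarieties. Take a closed $2$-form $\eta$ on $B$
with $\eta^{0,2}=0$, and put
\[
\Omega_t:=\Omega+t\pi^*\eta,\qquad t\in\C.
\]
There is a unique complex structure $I_t$ on $M$ for which $\Omega_t$ is
holomorphic symplectic (\cite{V2,BDV}). The manifolds $(M,I_t)$ are the
{\bf degenerate twistor deformations} of $(M,I)$. The purpose of this
note is to give a simple proof of the following result of A.~Soldatenkov
and M.~Verbitsky, \cite[Theorems 1.1 and 4.7]{SV}.

\begin{theorem}\label{thm_intro}
If $(M,I)$ is K\"ahler, then $(M,I_t)$ is K\"ahler for every $t\in\C$.
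\end{theorem}

\begin{proof}
Theorem \ref{thm_main}.
\end{proof}

The proof in \cite{SV} is given for a simply connected hyperk\"ahler
manifold of maximal holonomy, with $\eta$ a Fubini--Study form on the
projective variety $B$. We do not need these assumptions. The symplectic
form enters our argument only once, to check that $J=I_t$ satisfies the
hypotheses of the next theorem.

\begin{theorem}\label{thm_intro_general}
Let $(M,I)$ be a compact K\"ahler manifold, and $\pi\colon M\to B$ a
holomorphic map to a compact K\"ahler variety. Let $J$ be another
complex structure on $M$, such that $\pi$ is $J$-holomorphic and $J=I$
on $\ker d\pi_x$ for all $x\in M$. Then $(M,J)$ is K\"ahler.
\end{theorem}

\begin{proof}
Theorem \ref{thm_twist}.
\end{proof}

\subsection{Limits of K\"ahler manifolds and the earlier proofs}

The problem goes back to E.~Markman \cite{Ma}, who considered these
deformations, under the name of Tate--Shafarevich twists, for manifolds
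of $K3^{[n]}$ type. He proved that they are K\"ahler under a genericity
condition on the period. A.~Abasheva and V.~Rogov \cite{AR} extended his
result to other hyperk\"ahler manifolds; see also \cite{Ab} for further
work on these twists.

Soldatenkov and Verbitsky consider a boundary point $t$ of the set of
K\"ahler parameters. Using Sullivan's criterion in terms of currents,
they show that $I_t$ is tamed by a symplectic form. The global Torelli
theorem \cite{V1}, Huybrechts's theorem on non-separated points
\cite{Hu} and the properness of relative Barlet spaces are then combined
to show that $(M,I_t)$ is of Fujiki class C. Finally, they apply the
theorem of I.~Chiose \cite{Ch} that a class C manifold with a
pluriclosed metric is K\"ahler.

Two recent preprints bear on this argument. K.~Liu and Y.~Shen
\cite{LS2} treat the class C step for more general limits of
hyperk\"ahler manifolds. S.~Chen and F.~Zheng \cite{CZ} give a proof of
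the Streets--Tian conjecture, according to which a compact complex
manifold with a taming symplectic form is K\"ahler. This reduces Theorem
\ref{thm_intro} to the first step of \cite{SV}. Their proof, however, is
a long variational argument based on the pluriclosed flow, and it ends
with the theorems of Demailly--P\u aun and Chiose.

We use none of these results, nor the Calabi--Yau theorem. The proof of
Theorem \ref{thm_intro_general} takes for granted only textbook Hodge
theory, resolution of singularities, and the existence of a function
with logarithmic poles along a subvariety. These facts are stated in
Section \ref{sec_prelim}.

\subsection{Stretching the base}

Let $\omega$ and $\kappa$ be K\"ahler forms on $(M,I)$ and on $B$. The
starting observation is that the norm of $J-I$, measured in the K\"ahler
metric $\omega+C\pi^*\kappa$, tends to zero uniformly as $C\to\infty$.
In this sense every degenerate twistor deformation is a small
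deformation. Up to scale, these are the metrics used in adiabatic limits
(see \cite{To}), and the observation is in line with the description of
degenerate twistor families as limits of twistor families in \cite{V2}.

The Kodaira--Spencer stability theorem \cite{KS} does not apply, because
the metric varies and we do not control the derivatives of $J$. However,
a uniform bound on $J-I$ is enough to split the class $[\omega]$ into
closed forms of pure type with respect to $J$ (Proposition
\ref{prop_hodge}). The idea that $L^2$ Hodge theory requires only a
sup-norm bound on the Beltrami differential is classical in dimension
one. For K\"ahler manifolds it was developed by Liu, Rao, Yang, Zhu and
Shen in \cite{LRY,LZ,LS1}. Proposition \ref{prop_hodge} is a variant of
their extension results for closed forms, and we prove it from scratch.
A K\"ahler stability theorem, for a sup norm measured in coordinate
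charts, is stated in \cite[Theorem 0.5]{LS1}; we do not rely on it.

This splitting gives a closed $(1,1)$-form $\alpha$ on $(M,J)$, with no
pointwise estimates. Positivity comes from the fibers: there $I$ and $J$
coincide, so that $\alpha$ is cohomologous to $\omega$. To handle
singular fibers we use the inductive gluing of potentials due to P\u aun
and Demailly--P\u aun (\cite{Pa}, \cite[Proposition 3.3]{DP}; see also
\cite{CT}), which we carry out in full. The passage from the fibers to
$M$ is the usual argument for K\"ahler morphisms, cf.\ \cite{Fu}.


\section{Preliminaries}\label{sec_prelim}


All complex structures are integrable. A real $(1,1)$-form $\beta$ on
$(M,J)$ is {\bf positive at $x$} if $\beta(v,Jv)>0$ for all non-zero
$v\in T_xM$. When $B$ is singular, smooth functions, forms and K\"ahler
forms on $B$ are by definition locally restricted from an ambient
$\C^N$, and $d\pi$ is the differential of the resulting map to $\C^N$.
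In particular, projective varieties are K\"ahler. Vectors in $\ker d\pi$
are called {\bf vertical}. The dimension of $\ker d\pi_x$ may jump.

\subsection{The twisted differential}

Given a complex structure $J$, let $W_J$ be the derivation of the
algebra of forms which acts on $1$-forms by $\gamma\mapsto\gamma\circ J$.
It multiplies $(p,q)$-forms by $\ii(p-q)$, and therefore
\[
d^c_J:=\ii(\bar\partial_J-\partial_J)=dW_J-W_Jd .
\]
Thus $(d^c_J)^2=0$, and $d^c_J=dW_J$ on closed forms.

On a compact K\"ahler manifold $(M,I)$, let $\Delta=dd^*+d^*d$ be the
Laplacian, $\delta$ the adjoint of $d^c_I$, and $\Lambda$ the adjoint of
multiplication by the K\"ahler form. The K\"ahler identities read
\begin{equation}\label{eqn_kahler}
\delta=d\Lambda-\Lambda d,\qquad \Delta=d^c_I\delta+\delta d^c_I .
\end{equation}
By the first of them, $\delta$ takes closed forms to exact forms. We
also use the Hodge decomposition, the $dd^c$-lemma, and the Fredholm
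alternative: for an elliptic operator $P$ on a compact manifold, the
image of $P$ on smooth sections is the orthogonal complement of
$\ker P^*$. See \cite[Chapters IV--VI]{We}.

\subsection{Positivity and subvarieties}

The following compactness argument is used three times.

\begin{lemma}\label{lem_compact}
Let $Q\subset M$ be compact, and let $p,q$ be continuous fields of
quadratic forms on $TM|_Q$. Assume that $p\ge0$, and that $q(v)>0$ for
all non-zero $v$ with $p(v)=0$. Then $q+Cp$ is positive definite for
$C\gg0$.
\end{lemma}

\begin{proof}
The open sets $\{q+Cp>0\}$ increase with $C$ and cover the unit sphere
bundle over $Q$, which is compact.
\end{proof}

Let $(M,I,\omega)$ be a compact K\"ahler manifold, $Z\subset M$ a closed
analytic subset with its reduced structure, and $S$ the singular locus
of $Z$. We need two standard facts.

\begin{itemize}
\item[(R)] There is a compact K\"ahler manifold $Y$, possibly
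disconnected, and a holomorphic map $\nu\colon Y\to Z$ which is
biholomorphic over $Z\setminus S$. This is Hironaka's embedded
resolution (\cite{Hi,BM}) applied to each component of $Z$. The result
is K\"ahler because it lies in an iterated blow-up of $M$ with smooth
centers.

\item[(L)] There is a smooth function $\chi$ on $M\setminus S$ which
tends to $-\infty$ at $S$ and satisfies $\omega+dd^c_I\chi>0$. One takes
a small positive multiple of $\log\sum_{j,k}\tau_j^2|f_{jk}|^2$, where
$f_{jk}$ generate the ideal of $S$ in the $j$-th chart of a finite
cover and $\tau_j$ are suitable cut-off functions; see
\cite[Lemma 2.1]{DP}. If $S$ is empty, $\chi=0$.
\end{itemize}

\subsection{Degenerate twistor deformations as vertical twists}

\begin{definition}
Let $\pi\colon(M,I)\to B$ be a holomorphic map. A complex structure $J$
on $M$ is a {\bf vertical twist} of $I$ if the endomorphism $J-I$
vanishes on vertical vectors and takes all vectors to vertical ones. The
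second condition means that $\pi$ is $J$-holomorphic.
\end{definition}

The next lemma is known (\cite{BDV}, \cite[Section 2.2]{SV}); we include
the proof.

\begin{lemma}\label{lem_twistor}
A degenerate twistor deformation $I_t$ is a vertical twist of $I$.
\end{lemma}

\begin{proof}
For a vertical vector $w$ we have $\Omega_t(w,\cdot)=\Omega(w,\cdot)$.
Since $Iw$ is also vertical,
\[
\Omega_t(Iw,\cdot)=\Omega(Iw,\cdot)=\ii\Omega(w,\cdot)=\Omega_t(I_tw,\cdot),
\]
and $I_tw=Iw$ by non-degeneracy of $\Omega_t$. Similarly, for any vector
$v$,
\[
\Omega(w,I_tv)=\Omega_t(w,I_tv)=\ii\Omega_t(w,v)=\Omega(w,Iv).
\]
Hence $(I_t-I)v$ is $\Omega$-orthogonal to $\ker d\pi$. On a dense open
subset of $M$ the space $\ker d\pi$ is Lagrangian, so that
$d\pi\circ(I_t-I)=0$ there. By continuity, this holds everywhere.
\end{proof}


\section{Complex structures close to a K\"ahler one}


\begin{lemma}\label{lem_stretch}
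Let $\pi$ be a holomorphic map from a compact K\"ahler manifold $(M,I)$
to a K\"ahler variety $(B,\kappa)$, and $J$ a vertical twist of $I$.
Then for any $\epsilon>0$ there is a K\"ahler metric on $(M,I)$ in which
$|(J-I)v|\le\epsilon|v|$ for all $v\in TM$.
\end{lemma}

\begin{proof}
Put $A=J-I$ and $p(v)=\pi^*\kappa(v,Iv)$. Then $p\ge0$, and $p$ vanishes
exactly on vertical vectors. Let $\omega$ be a K\"ahler form on $(M,I)$,
and $|\cdot|_C$ the norm of the K\"ahler form $\omega+C\pi^*\kappa$.
Since $Av$ is vertical,
\[
\epsilon^2|v|_C^2-|Av|_C^2
=\bigl(\epsilon^2|v|_0^2-|Av|_0^2\bigr)+C\epsilon^2p(v).
\]
The term in brackets is positive for vertical $v\ne0$, because then
$Av=0$. It remains to apply Lemma \ref{lem_compact}.
\end{proof}

\begin{remark}
For $\epsilon<1$ the K\"ahler form of this metric tames $J$. This
recovers \cite[Theorem 3.4]{SV} without currents.
\end{remark}

\begin{proposition}\label{prop_hodge}
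Let $(M,I)$ be a compact manifold with a K\"ahler metric, and $J$ a
complex structure such that $|(J-I)v|\le\frac16|v|$ for all $v\in TM$.
Then any closed real $2$-form $\omega$ is cohomologous to a real form
$\theta$ whose Hodge components with respect to $J$ are all closed.
\end{proposition}

\begin{proof}
Let $K=W_J-W_I$. On $k$-forms it is a sum of $k$ terms, each applying
$J-I$ to one argument, so its pointwise norm is at most $\frac12$ for
$k\le3$. On real forms of degree $3$ and $4$ consider the operator
\[
P:=\Delta+dK\delta .
\]
At a unit covector the symbol of $\Delta$ is the identity, and the
symbols of $d$ and $\delta$ have norm at most $1$. Hence $P$ is
elliptic. Both $\|d^*\xi\|^2$ and $\|\delta\xi\|^2$ are at most
$(\Delta\xi,\xi)$, the latter by \eqref{eqn_kahler}, which gives
\[
(P\xi,\xi)=(\Delta\xi,\xi)+(K\delta\xi,d^*\xi)\ge\tfrac12(\Delta\xi,\xi).
\]
Therefore $\ker P$ and $\ker P^*$ consist of harmonic forms. Exact forms
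are orthogonal to harmonic ones, so {\em $P$ is injective on exact
forms, and its image contains all exact forms.}

If $\xi$ is closed, then so is $\delta\xi$, and
$dK\delta\xi=(d^c_J-d^c_I)\delta\xi$. With \eqref{eqn_kahler} this gives
\begin{equation}\label{eqn_P}
P\xi=d^c_J\delta\xi+\delta d^c_I\xi\qquad\text{whenever } d\xi=0 .
\end{equation}

The form $d^c_J\omega=dW_J\omega$ is exact, so $d^c_J\omega=P\xi$ for
some $3$-form $\xi$. We have $\Delta d\xi=dP\xi=0$. Thus $d\xi$ is
harmonic and exact, that is, $d\xi=0$. It follows that
$\theta:=\omega-\delta\xi$ is cohomologous to $\omega$, and that
$\zeta:=d^c_I\xi=dW_I\xi$ is exact. Applying \eqref{eqn_P} first to
$\xi$ and then to $\zeta$, we obtain
\[
d^c_J\theta=\delta\zeta,\qquad
P\zeta=d^c_J\delta\zeta=(d^c_J)^2\theta=0 .
\]
Hence $\zeta=0$, and $d\theta=d^c_J\theta=0$. This means that
$\partial_J\theta=\bar\partial_J\theta=0$. Comparing types, we see that
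each Hodge component of $\theta$ is closed.
\end{proof}


\section{Positivity along the fibers}


Let $(M,I,\omega)$ be a compact K\"ahler manifold, $\pi\colon M\to B$ a
holomorphic map to a compact K\"ahler variety $(B,\kappa)$, and $J$ a
vertical twist of $I$. By Lemma \ref{lem_stretch} and Proposition
\ref{prop_hodge}, we can write
\begin{equation}\label{eqn_split}
[\omega]=[\sigma]+[\alpha]+[\bar\sigma]\in H^2(M,\C),
\end{equation}
where $\sigma$ is a closed $(2,0)$-form and $\alpha$ is a closed real
$(1,1)$-form on $(M,J)$.

\subsection{Gluing potentials on a fiber}

\begin{proposition}\label{prop_fiber}
Let $Z$ be a closed analytic subset of $(M,I)$ contained in a fiber of
$\pi$. Then there is $\psi\in C^\infty(M,\R)$ such that the form
$\alpha+dd^c_J\psi$ on $(M,J)$ is positive at every point of $Z$.
\end{proposition}

\begin{proof}
We use induction on $\dim Z$, starting from $Z=\emptyset$. Let $S$ be
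the singular locus of $Z$, and $Z^\circ=Z\setminus S$. Adding a
$dd^c_J$-exact form to $\alpha$ preserves \eqref{eqn_split}. By the
induction hypothesis, we may therefore assume that $\alpha$ is positive
on an open neighborhood $U\subset M$ of $S$. The tangent vectors of
$Z^\circ$ are vertical, so $Z^\circ$ is a complex submanifold for both
$I$ and $J$, with the same induced complex structure.

\medskip

{\bf Step 1: a potential on $Z^\circ$.}
Take a resolution $\nu\colon Y\to Z$ as in (R). The image of $d\nu$ is
vertical, so $\nu$ is holomorphic for both $I$ and $J$. Hence
$\nu^*\omega$ and $\nu^*\alpha$ have type $(1,1)$, and $\nu^*\sigma$ has
type $(2,0)$. By \eqref{eqn_split} and the Hodge decomposition of
$H^2(Y,\C)$, we get $[\nu^*\alpha]=[\nu^*\omega]$. The $dd^c$-lemma
gives $\nu^*\alpha+dd^cu=\nu^*\omega$ for some $u\in C^\infty(Y,\R)$.

We regard $u$ as a bounded smooth function on $Z^\circ$, and put
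$f=u+\chi$, with $\chi$ as in (L). Then $f$ tends to $-\infty$ at $S$,
and on the manifold $Z^\circ$ we have
\[
\alpha+dd^cf=\omega+dd^c\chi>0 .
\]
Adding a constant to $f$, we arrange that $f>1$ on the compact set
$Z\setminus U$.

\medskip

{\bf Step 2: cutting off the pole.}
Choose a smooth convex function $m\colon\R\to\R$ with $m(s)=0$ for
$s\le-1$ and $m(s)=s$ for $s\ge1$. Then $0\le m'\le1$. The function
$h=m(f)$ has compact support in $Z^\circ$, and on $Z^\circ$
\[
\alpha+dd^ch\ \ge\ \bigl(1-m'(f)\bigr)\,\alpha+m'(f)\,(\alpha+dd^cf)\ >\ 0,
\]
because $\alpha>0$ on $U$ and $m'(f)=1$ outside $U$. Extend $h$ to a
smooth function on $M$ vanishing near $S$, and put
$\beta=\alpha+dd^c_Jh$. The form $\beta$ is positive at the points of
$S$, and its restriction to $TZ^\circ$ is positive.

\medskip

{\bf Step 3: the normal directions.}
The points of $Z$ at which $\beta$ is not positive form a compact subset
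$Q\subset Z^\circ$. The squared distance to $Z$ is smooth near $Q$.
Multiplying it by a cut-off function equal to $1$ near $Q$, we get a
smooth function $\rho\ge0$ on $M$ which vanishes on $Z$. Each point of
$Z$ is a minimum of $\rho$, so at such a point
\[
dd^c_J\rho\,(v,Jv)=\operatorname{Hess}\rho\,(v,v)+\operatorname{Hess}\rho\,(Jv,Jv)\ge0 .
\]
Over $Q$, equality holds only for $v\in TZ^\circ$. By Lemma
\ref{lem_compact}, the form $\beta+C\,dd^c_J\rho$ is positive at the
points of $Q$ for $C\gg0$. It is also positive at the points of
$Z\setminus Q$, where $\beta$ is. Take $\psi=h+C\rho$.
\end{proof}

\subsection{Vertical twists are K\"ahler}

\begin{theorem}\label{thm_twist}
Let $\pi$ be a holomorphic map from a compact K\"ahler manifold $(M,I)$
to a compact K\"ahler variety $(B,\kappa)$. Then $(M,J)$ is K\"ahler for
any vertical twist $J$ of $I$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop_fiber} to each fiber of $\pi$. Since
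positivity is an open condition and $\pi$ is proper, we obtain a finite
open cover $\{B_k\}$ of $B$ and functions $\psi_k\in C^\infty(M,\R)$
such that $\alpha+dd^c_J\psi_k$ is positive on $\pi^{-1}(B_k)$. Let
$\{\lambda_k\}$ be the pullback to $M$ of a smooth partition of unity
subordinate to $\{B_k\}$, and put $\psi=\sum\lambda_k\psi_k$.

The map $\pi$ is $J$-holomorphic, so $d\lambda_k$, $d^c_J\lambda_k$ and
$dd^c_J\lambda_k$ are pulled back from $B$ and vanish on vertical
vectors. For a vertical $v\ne0$ this gives
\[
(\alpha+dd^c_J\psi)(v,Jv)=\sum_k\lambda_k\,(\alpha+dd^c_J\psi_k)(v,Jv)>0 .
\]
For the same reason, $\pi^*\kappa$ is a closed semipositive $(1,1)$-form
on $(M,J)$, and $\pi^*\kappa(v,Jv)=0$ only for vertical $v$. By Lemma
\ref{lem_compact}, the closed $(1,1)$-form
\[
\alpha+dd^c_J\psi+C\pi^*\kappa
\]
is positive for $C\gg0$. It is a K\"ahler form on $(M,J)$.
\end{proof}

The theorem of Soldatenkov and Verbitsky is a special case.

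\begin{theorem}\label{thm_main}
Let $(M,I)$ be a compact K\"ahler manifold with a holomorphic symplectic
form, and $\pi\colon M\to B$ a Lagrangian fibration. Then all degenerate
twistor deformations $(M,I_t)$, $t\in\C$, are K\"ahler.
\end{theorem}

\begin{proof}
In the setting of \cite{SV} the base is projective, hence K\"ahler, and
in general we may assume that it is K\"ahler.\footnote{Replace $B$ by
its normalization, which does not change $\pi^*\eta$. Then the
equidimensional map $\pi$ is open. By a theorem of Varouchas \cite{Va},
a normal complex space which is the image of a compact K\"ahler manifold
under an open holomorphic map is K\"ahler.}
By Lemma \ref{lem_twistor}, $I_t$ is a vertical twist of $I$, and
Theorem \ref{thm_twist} applies.
\end{proof}

\end{document}
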